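\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\PR}{\mathscr P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Sequential testing of\\ general conditional hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

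\begin{document}
\maketitle

\begin{abstract}
We study e-processes for nulls that require the conditional law of each observation to lie in a prescribed set of distributions. Our main result is that, if this set is analytic (for instance, Borel), every e-process is pointwise dominated by a Borel predictable product of one-step e-variables. No convexity, reference measure, or finite-dimensional structure is needed. The factors can be drawn from any one-step complete class with a $\sigma$-compact, upper semi-continuous parametrisation. This extends a theorem of Clerico from finitely to infinitely many constraints, and gives the minimal complete class for conditional sub-Gaussianity, whose factors have a L\'evy--Khintchine form. We also show that the unrestricted statements are false. Supermartingale domination fails for a coanalytic null, and countably many constraints suffice for a minimal complete class to exist in one step but not sequentially. Whether every Borel-parametrised complete class extends to the sequential setting with universally measurable coefficients is independent of ZFC.
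\end{abstract}

\section{Introduction}

Anytime-valid inference measures evidence against a null by an \emph{e-process}, a non-negative process whose expected value at any stopping time is at most one under the null \citep{grunwald2024,ramdaswang}. The usual way to build one is to bet. Before each observation one picks an \emph{e-variable}, a non-negative payoff with conditional mean at most one, and the payoffs are multiplied. The resulting wealth is a test supermartingale. For some nulls betting is too restrictive: supermartingales have no power against exchangeability, whereas e-processes do \citep{ramdas2022}.

One expects no such gap for \emph{conditional} hypotheses, which only restrict the law of the next observation given the past. \citet{clerico2026seq} confirmed this when the restriction is that a finite-dimensional statistic has conditional mean in a convex set. In that case every e-process is dominated by a predictable product of affine e-variables. Two questions are left open there. The first is whether domination extends to infinitely many constraints, as in conditional sub-Gaussianity. The second is whether predictable products from a one-step complete class always form a sequential complete class, possibly once Borel measurability is relaxed to universal measurability. This paper answers both.

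\paragraph{Main contribution.}
Theorem~\ref{thm:main} shows that every e-process for a conditional hypothesis is dominated, on every path, by a Borel predictable product of e-variables. The one-step null may depend on the history, and need only have an analytic graph. This covers every null defined by countably many Borel constraints and, through Corollary~\ref{cor:gen}, every null with a reference measure.

Theorem~\ref{thm:lift} shows that the factors can be taken from any one-step complete class that is parametrised upper semi-continuously by a $\sigma$-compact space. For compact continuous parametrisations, Theorem~\ref{thm:mcc} identifies the minimal complete class. As a consequence, the affine characterisation of \citet{clerico2026seq} holds for statistics with values in a separable Banach space, under an interiority condition that can always be arranged in finite dimension (Corollary~\ref{cor:affine}). As an application, we find all maximal e-variables and e-processes for sub-Gaussian observations in $\R^d$.

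Section~\ref{sec:counter} shows that some assumptions are necessary. For uncountably many constraints, there may be no dominating supermartingale, already when the null is coanalytic (Proposition~\ref{prop:coan}). For countably many continuous constraints, the one-step minimal complete class may fail to yield a sequential complete class (Proposition~\ref{prop:nomcc}). The second question therefore has a negative answer in general. Its universally measurable version, for Borel nulls and Borel-parametrised classes, cannot be decided in ZFC (Proposition~\ref{prop:zfc}).

The proof in \citet{clerico2026seq} obtains measurability by selecting finite-dimensional coefficients. We first construct a Borel supermartingale, without using any parametrisation, and select coefficients only afterwards.

\paragraph{Related work.}
The closest results are Theorem~1 and Proposition~2 of \citet{clerico2026seq}, which build on the bounded-mean case in \citet{clerico2025coin}. One-step complete classes were obtained by \citet{clerico2024} and \citet{larsson2026}. The latter allow arbitrary constraints, treat one-sided sub-$\psi$ laws and group invariance explicitly, and pose the conditional problem. \citet{ramdasmt2026} construct particular maximal e-variables for two-sided sub-Gaussian laws; we know of no earlier description of all of them. Snell envelopes were applied to e-processes by \citet{ramdas2020,ramdas2022}, for a fixed null law or under a reference measure. Related dualities between null expectations and betting strategies appear in game-theoretic probability \citep{shafervovk2019,frongillo2025}.

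The two tools behind Theorem~\ref{thm:main} are classical. The envelope in Lemma~\ref{lem:env} is the r\'eduite of gambling theory \citep{dubins1965,meyer1973}, and its semi-analytic treatment is standard in dynamic programming and robust finance \citep{bertsekas1978,bouchard2015}. Passing from analytic to Borel majorants by separation, as in Lemma~\ref{lem:borel}, is an idea from the theory of capacities and analytic gambling houses; see \citet{dellacherie1975} and \citet[Chapter~XI]{dellacherie1988}. We prove both lemmas in the form needed here and claim no novelty for these techniques. Lemma~\ref{lem:select} generalises the finite-dimensional selection theorem of \citet{clerico2026borel}, with a different proof.

\paragraph{Notation.}
We write $x^t=(x_1,\dots,x_t)$, with $x^0=\emptyset$, and $(h,x)$ for the finite sequence $h$ followed by $x$. For $G\subseteq\A\times\B$, the section at $a$ is $G_a=\{b:(a,b)\in G\}$. A subset of a standard Borel space is \emph{analytic} if it is the projection of a Borel set, and \emph{coanalytic} if its complement is analytic. A function $f$ is \emph{upper semi-analytic} if $\{f>c\}$ is analytic for every real $c$. The facts about these notions that we use are stated as (F1)--(F6) in Appendix~\ref{app:dst}.

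\section{Setting}

Let $\X$ be a non-empty standard Borel space, $\PR$ the standard Borel space of probability measures on $\X$, and $\X^*=\bigsqcup_{t\geq0}\X^t$ the space of histories. An \emph{e-variable} for $\Hh\subseteq\PR$ is a Borel map $f:\X\to[0,\infty]$ with $\E_P[f]\leq1$ for all $P\in\Hh$. A \emph{process} is a Borel map $E:\X^*\to[0,\infty]$, and $E_t$ is its restriction to $\X^t$. It is an \emph{e-process} for a set $\Q$ of laws on $\X^\infty$ if $E_0\leq1$ and $\E_Q[E_\tau]\leq1$ for all $Q\in\Q$ and all bounded stopping times $\tau$ of the natural filtration.

One function \emph{majorises} another if it is at least as large at every point. An e-variable is \emph{maximal} if no other e-variable majorises it. A class of e-variables is \emph{complete} if each e-variable is majorised by one of its members, and \emph{minimal complete} if, in addition, no proper subclass is complete. The same terms apply to e-processes. A minimal complete class exists exactly when the maximal elements form a complete class, and it then consists of them.

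\paragraph{Conditional hypotheses.}
A \emph{model} is a family $\Hh=(\Hh_h)_{h\in\X^*}$ of non-empty subsets of $\PR$. It is \emph{analytic} if its graph $\{(h,P):P\in\Hh_h\}$ is. The hypothesis $\Hh^\infty$ consists of the laws on $\X^\infty$ under which, for each $t\geq0$, the conditional law of $X_{t+1}$ given $X^t=h$ lies in $\Hh_h$ for all $h$ outside a Borel null set. We regard a non-empty set $\Hh\subseteq\PR$ as a constant model.

A \emph{strategy} is a Borel map $e:\X^*\times\X\to[0,\infty]$ such that $e(h,\cdot)$ is an e-variable for $\Hh_h$, for every $h$. Its \emph{predictable product} is
$$E^e_0=1\,,\qquad E^e_t(x^t)=\prod_{s=1}^te(x^{s-1},x_s)\,.$$
As in \citet{clerico2026seq}, we set $0\cdot\infty=\infty$ in such products, but not in integrals. Multiplication on $[0,\infty]$ remains monotone. Under any $Q\in\Hh^\infty$ each factor has conditional mean at most one, so it is almost surely finite. Hence $E^e$ is a non-negative $Q$-supermartingale, and by optional stopping it is an e-process for $\Hh^\infty$.

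\paragraph{Constrained hypotheses.}
Let $\BB$ be a separable real Banach space, $\Phi:\X\to\BB$ a Borel map, and $S\subseteq\BB$ a non-empty analytic convex set. We let $\Hh_{\Phi,S}$ be the set of laws under which $\Phi$ is Bochner integrable with mean in $S$, and $\G_{\Phi,S}$ the set of its finitely supported members. The latter is analytic, being the union over $n$ of Borel images of the analytic sets of weights and points $(w_i,x_i)_{i\leq n}$ with $\sum_iw_i\Phi(x_i)\in S$.

\section{Single-step e-variable characterisation}

We start with the one-step result needed for the explicit examples. The main theorem does not depend on it. For $\lambda$ in the dual space $\BB^*$, put
$$\sigma(\lambda)=\sup_{s\in S}\lambda(s)\,,\qquad e_\lambda(x)=1+\lambda(\Phi(x))-\sigma(\lambda)\,,$$
and let $\Lambda=\{\lambda\in\BB^*:e_\lambda\geq0\text{ on }\X\}$. For $\lambda\in\Lambda$, $e_\lambda$ is an e-variable for $\Hh_{\Phi,S}$. We will assume that
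\begin{equation}\label{eq:Q}
\conv\Phi(\X)-S\ \text{ contains a ball }\{\|y\|\leq\rho\}\text{, with }\rho>0\,.
\end{equation}
In particular, $\G_{\Phi,S}\neq\emptyset$. The next proof is the separation argument of \citet{clerico2026seq}, carried out in $\BB\times\R$.

\begin{proposition}\label{prop:evar}
Assume \eqref{eq:Q}. Then $\|\lambda\|\leq1/\rho$ for all $\lambda\in\Lambda$, and every e-variable for $\G_{\Phi,S}$ is majorised by some $e_\lambda$ with $\lambda\in\Lambda$.
\end{proposition}
\begin{proof}
If $\lambda\in\Lambda$, then $1+\lambda(y)\geq0$ on $\Phi(\X)-S$, hence on its convex hull, which contains the ball in \eqref{eq:Q}. This gives the bound.

Let $f$ be an e-variable for $\G_{\Phi,S}$, and consider the convex set
$$C=\{(\E_P[\Phi]-s,z)\in\BB\times\R\,:\,P\text{ finitely supported},\ s\in S,\ z\leq\E_P[f]\}\,.$$
Since $f\geq0$, $C$ contains $\{\|y\|\leq\rho\}\times(-\infty,0]$, so it has interior points. It contains no point $(0,z)$ with $z>1$, so $(0,1)$ is not one of them. By the Hahn--Banach theorem there is a non-zero $(\lambda,b)\in\BB^*\times\R$ with $bz-\lambda(y)\leq b$ on $C$. Letting $z\to-\infty$ gives $b\geq0$. If $b=0$, then $\lambda\geq0$ on a ball around the origin, so $\lambda=0$, which is impossible. We may thus take $b=1$. The choice $P=\delta_x$ gives $f(x)\leq1+\lambda(\Phi(x)-s)$ for all $s\in S$. Hence $0\leq f\leq e_\lambda$.
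\end{proof}

\section{E-process characterisation}

We now turn to arbitrary conditional hypotheses.

\begin{theorem}\label{thm:main}
Let $\Hh$ be an analytic model. A process is an e-process for $\Hh^\infty$ if and only if it is majorised by a predictable product.
\end{theorem}
\begin{proof}
Predictable products are e-processes, and so is any process that they majorise. Conversely, let $E$ be an e-process. We use two lemmas, proved in Appendix~\ref{app:proofs}. The first gives a dominating supermartingale, which need not be Borel.

\begin{lemma}\label{lem:env}
There is an upper semi-analytic $V:\X^*\to[0,\infty]$ such that $V\geq E$, $V(\emptyset)\leq1$, and $\E_P[V(h,\cdot)]\leq V(h)$ for all $h\in\X^*$ and $P\in\Hh_h$.
\end{lemma}

The second enlarges a semi-analytic function to a Borel one, while preserving a possibly uncountable family of integral bounds.

\begin{lemma}\label{lem:borel}
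Let $\A$ be a standard Borel space and $G\subseteq\A\times\PR$ an analytic set. Let $f:\A\times\X\to[0,\infty]$ be upper semi-analytic and $g:\A\to[0,\infty]$ Borel, with $\E_P[f(a,\cdot)]\leq g(a)$ for all $(a,P)\in G$. Then there is a Borel $\tilde f\geq f$ with $\E_P[\tilde f(a,\cdot)]\leq g(a)$ for all $(a,P)\in G$.
\end{lemma}

We build a Borel process $M\geq V$ forwards in time, starting from $M_0=1$. Suppose that $M_t$ is Borel and majorises $V$ on $\X^t$. Then $\E_P[V(h,\cdot)]\leq M_t(h)$ for $h\in\X^t$ and $P\in\Hh_h$. Lemma~\ref{lem:borel}, with $\A=\X^t$ and $g=M_t$, gives a Borel $M_{t+1}$ that majorises $V$ on $\X^{t+1}$ and obeys the same bounds. In this way we obtain a process with
$$M_0=1\,,\qquad M\geq E\,,\qquad \E_P[M(h,\cdot)]\leq M(h)\quad\text{for all }h\in\X^*,\ P\in\Hh_h\,.$$

It remains to factorise $M$. Define
$$e(h,x)=\begin{cases}M(h,x)/M(h)&\text{if }0<M(h)<\infty\,;\\ \infty&\text{if }M(h)=0<M(h,x)\,;\\ 1&\text{otherwise.}\end{cases}$$
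When $M(h)=0$, the set $\{M(h,\cdot)>0\}$ is null for every $P\in\Hh_h$. So $e$ is a strategy. In every case $M(h)\,e(h,x)\geq M(h,x)$, and induction on $t$ gives $E^e\geq M\geq E$.
\end{proof}

In particular, let $\tau$ be a stopping time with $Q(\tau<\infty)\leq\alpha$ for all $Q\in\Hh^\infty$. Applying the theorem to $\one_{\{\tau\leq t\}}/\alpha$ gives a predictable product that reaches $1/\alpha$ no later than $\tau$, on every path.

Analyticity can be weakened. Call $\Hh\subseteq\PR$ \emph{analytically generated} if it has a non-empty analytic subset with the same e-variables.

\begin{corollary}\label{cor:gen}
Let $\G\subseteq\Hh\subseteq\PR$ have the same e-variables, with $\G$ non-empty and analytic, and let $\G^\infty\subseteq\Q\subseteq\Hh^\infty$. The e-processes for $\Q$ are exactly the processes majorised by a predictable product for $\Hh$.
\end{corollary}
\begin{proof}
An e-process for $\Q$ is one for $\G^\infty$. By Theorem~\ref{thm:main}, it is majorised by a predictable product for $\G$. This is also a predictable product for $\Hh$, and any such product is an e-process for $\Q$.
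\end{proof}

Given Borel functions $g_1,g_2,\dots$, the set of laws with $\E_P|g_i|<\infty$ and $\E_P[g_i]\leq0$ for all $i$ is Borel, so Theorem~\ref{thm:main} applies whenever it is non-empty. Any non-empty $\Hh$ with a $\sigma$-finite reference measure is analytically generated, however irregular it is. Indeed, it has a countable subset that is dense in total variation, and truncation shows that this subset has the same e-variables.

Theorem~\ref{thm:main} also gives an exact criterion for arbitrary models.

\begin{corollary}\label{cor:exact}
Let $\Hh$ be any model. A process is majorised by a predictable product for $\Hh$ if and only if it is an e-process for $\mathcal K^\infty$, for some analytic model $\mathcal K$ with $\mathcal K_h\supseteq\Hh_h$ for all $h$.
\end{corollary}
\begin{proof}
Given a strategy $e$, the model $\mathcal K_h=\{P:\E_P[e(h,\cdot)]\leq1\}$ has a Borel graph, and $e$ is a strategy for it. The converse is Theorem~\ref{thm:main}, applied to $\mathcal K$.
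\end{proof}

\paragraph{Choosing the factors from a complete class.}
From now on, the model is constant. A \emph{Borel family} is a family $(e_\theta)_{\theta\in\Theta}$ of e-variables for $\Hh$, with $\Theta$ standard Borel and $(\theta,x)\mapsto e_\theta(x)$ Borel. For $\vartheta:\X^*\to\Theta$, we write
$$E^\vartheta_t(x^t)=\prod_{s=1}^te_{\vartheta(x^{s-1})}(x_s)\,.$$

\begin{theorem}\label{thm:lift}
Let $\Hh$ be analytically generated. Let $(e_\theta)_{\theta\in\Theta}$ be a Borel family, with $\Theta$ $\sigma$-compact and metrisable, and $\theta\mapsto e_\theta(x)$ upper semi-continuous for every $x$.
\begin{enumerate}
\item[(i)] If the family is complete, every e-process for $\Hh^\infty$ is majorised by $E^\vartheta$ for some Borel $\vartheta$.
\item[(ii)] Suppose instead that $\Hh$ is analytic, and that for each e-variable $f$ there is $\theta$ with $f\leq e_\theta$ $P$-almost surely for all $P\in\Hh$. Then for every e-process $E$ there is a Borel $\vartheta$ with $E\leq E^\vartheta$ $Q$-almost surely for all $Q\in\Hh^\infty$.
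\end{enumerate}
\end{theorem}
\begin{proof}
We use the following selection result, proved in Appendix~\ref{app:select}.

\begin{lemma}\label{lem:select}
Let $\A$ be standard Borel, $\N\subseteq\PR$ analytic, and $\Theta$ $\sigma$-compact and metrisable. Let $f:\A\times\X\to[-\infty,\infty]$ be upper semi-analytic. Let $(\theta,x)\mapsto e_\theta(x)\in[-\infty,\infty]$ be Borel, and upper semi-continuous in $\theta$. If
$$R_a=\{\theta\in\Theta\,:\,f(a,\cdot)\leq e_\theta\ \ P\text{-almost surely, for all }P\in\N\}$$
is non-empty for every $a$, there is a Borel $\vartheta:\A\to\Theta$ with $\vartheta(a)\in R_a$ for every $a$.
\end{lemma}

Given an e-process $E$, Corollary~\ref{cor:gen} provides a strategy $e$ with $E\leq E^e$. Apply the lemma with $\A=\X^*$ and $f=e$. For (i), take $\N=\{\delta_x:x\in\X\}$, so that $e(h,\cdot)\leq e_{\vartheta(h)}$ everywhere. For (ii), take $\N=\Hh$. Conditioning on the past then shows that, under any $Q\in\Hh^\infty$, each factor of $E^e$ is almost surely at most the corresponding factor of $E^\vartheta$.
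\end{proof}

Part (ii) accommodates quasi-sure complete classes, such as the one for finitely many constraints and a reference measure in \citet[Section~3]{larsson2026}. Lemma~\ref{lem:select} also applies to continuous linear functionals on a separable Banach space: take for $\Theta$ the disjoint union of the dual balls of integer radius, each with its weak$^*$ topology. This settles that case of the infinite-dimensional selection question in \citet{clerico2026borel}.

\section{Minimal complete class}

We next ask when the dominating product can be taken to be maximal.

\begin{theorem}\label{thm:mcc}
Let $\Hh$ be analytically generated. Every predictable product of maximal e-variables is a maximal e-process for $\Hh^\infty$.

Suppose also that there is a complete Borel family $(e_\theta)_{\theta\in\Theta}$, with $\Theta$ compact and metrisable, and $\theta\mapsto e_\theta(x)\in[0,\infty]$ continuous for every $x$. Then the minimal complete class of e-processes exists. It consists of the products $E^\vartheta$ with $\vartheta$ Borel and $e_{\vartheta(h)}$ maximal for every $h$.
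\end{theorem}
\begin{proof}
Both steps adapt arguments from Lemma~6 and Proposition~2 of \citet{clerico2026seq}. Let $e$ be a strategy with maximal factors, and $E'\geq E^e$ an e-process. By Corollary~\ref{cor:gen}, $E'\leq E^{e'}$ for some strategy $e'$. We show by induction on $t$ that $E^{e'}_t=E^e_t$. Suppose both products equal $w$ at $h$. If $0<w<\infty$, then $e'(h,\cdot)\geq e(h,\cdot)$, and maximality gives equality. If $w=\infty$, both products remain infinite. If $w=0$, each product becomes infinite where its factor is infinite, and zero elsewhere. The set $\{e'(h,\cdot)=\infty\}$ is null under all of $\Hh$, so the maximal e-variable $e(h,\cdot)$ is infinite on it. Hence $E^{e'}(h,\cdot)\leq E^e(h,\cdot)$ in this case too. We conclude that $E'=E^e$.

For the second claim, let $\phi_x(\theta)=\arctan e_\theta(x)$. The set $\{\phi_x:x\in\X\}$ lies in the separable space $C(\Theta)$, so it has a dense sequence $(\phi_{x_n})_{n\geq1}$. Thus $e_\theta\leq e_\eta$ if and only if $e_\theta(x_n)\leq e_\eta(x_n)$ for all $n$. The function $F=\sum_n2^{-n}\phi_{x_n}$ is continuous, and $G=\{(\theta,\eta):e_\theta\leq e_\eta\}$ is compact. So $j(\theta)=\max_{\eta\in G_\theta}F(\eta)$ is upper semi-continuous, and $\{(\theta,\eta)\in G:F(\eta)=j(\theta)\}$ is a Borel set with non-empty compact sections. By (F5), it has a Borel selector $J$.

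Each $e_{J(\theta)}$ is maximal. Indeed, an e-variable that majorises it lies below some $e_\eta$. Then $\eta\in G_\theta$, so $F(\eta)\leq F(J(\theta))$. This forces $e_\eta$ and $e_{J(\theta)}$ to agree at every $x_n$, hence everywhere. By Theorem~\ref{thm:lift}, any e-process is majorised by some $E^\vartheta$, and therefore by $E^{J\circ\vartheta}$. The stated class is thus complete, and its members are maximal.
\end{proof}

For constrained hypotheses, we obtain the following.

\begin{corollary}\label{cor:affine}
Assume \eqref{eq:Q}. Let $\Hh\supseteq\G_{\Phi,S}$ be a hypothesis for which every $e_\lambda$, $\lambda\in\Lambda$, is an e-variable (for example, $\Hh=\Hh_{\Phi,S}$), and let $\G_{\Phi,S}^\infty\subseteq\Q\subseteq\Hh^\infty$. A process is an e-process for $\Q$ if and only if it is majorised by
$$\prod_{s=1}^t\Big(1+\lambda_s(x^{s-1})\big(\Phi(x_s)\big)-\sigma\big(\lambda_s(x^{s-1})\big)\Big)$$
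for some weak$^*$-Borel maps $\lambda_s:\X^{s-1}\to\Lambda$. The products of this form with maximal factors are the minimal complete class.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:evar}, $\G_{\Phi,S}$ and $\Hh$ have the same e-variables. By Corollary~\ref{cor:gen}, $\Q$ and $\Hh^\infty$ have the same e-processes. Let
$$\Theta=\{(\lambda,c)\in\BB^*\times\R\,:\,\lambda(s)\leq c\leq1+\lambda(\Phi(x))\text{ for all }s\in S,\ x\in\X\}\,.$$
This set is weak$^*$-closed, and bounded by Proposition~\ref{prop:evar}. As $\BB$ is separable, it is compact and metrisable. The e-variables $1+\lambda\circ\Phi-c$ are continuous in $(\lambda,c)$ and Borel in $x$, hence jointly Borel, and they form a complete family. The maximal ones have $c=\sigma(\lambda)$. Since $\sigma$ is weak$^*$ lower semi-continuous, hence Borel, Theorem~\ref{thm:mcc} gives the claim.
\end{proof}

This contains Theorem~1 and Proposition~2 of \citet{clerico2026seq}, where $\BB=\R^m$ and $S$ is any convex set. Suppose the null there is non-empty. Replace $\X$ by the set $\X'$ of atoms of null laws, and $S$ by the relative interior $S'$ of $S\cap\aff\Phi(\X')$. Lemmas~1, 10, and 11 of that paper show that $\X'$ is Borel and carries all null laws, that the affine e-variables are unchanged, and that $S'$ meets the relative interior of $\conv\Phi(\X')$. After a translation, \eqref{eq:Q} therefore holds in the linear space parallel to $\aff\Phi(\X')$. Laws in $\G_{\Phi,S'}^\infty$ have finitely supported marginals, so they satisfy the unconditional integrability required in that paper. Setting all factors to $\infty$ outside $\X'$ recovers both statements.

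\section{Examples}

None of the following nulls is covered, in the stated generality, by the finite-dimensional theory.

\paragraph{Bounded mean in a Banach space.}
Let $\X$ be the closed unit ball of $\BB$, $\Phi$ the identity, and $S=\{\mu\}$ with $\|\mu\|<1$. Then \eqref{eq:Q} holds, $e_\lambda(x)=1+\lambda(x-\mu)$, and $\Lambda=\{\lambda:\|\lambda\|+\lambda(\mu)\leq1\}$. Each $e_\lambda$ has mean one under every null law, and each point is an atom of some null law, so each $e_\lambda$ is maximal. The coin-betting martingales $\prod_s(1+\lambda_s(x_s-\mu))$ thus form the minimal complete class in any dimension.

\paragraph{Sub-Gaussian observations.}
Let $\X=\R^d$, and let $\Hh$ be the set of laws with $\E_P[\exp(z\cdot X)]\leq\exp(\|z\|^2/2)$ for all $z\in\R^d$.

\begin{proposition}\label{prop:subg}
The maximal e-variables for $\Hh$ are exactly the non-negative functions of the form
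\begin{equation}\label{eq:LK}
1+b\cdot x+x^\top Ax-\Tr A+\int\Big(\exp\big(z\cdot x-\tfrac12\|z\|^2\big)-1-\frac{z\cdot x}{1+\|z\|^2}\Big)\,\mu(dz)\,,
\end{equation}
where $b\in\R^d$, $A$ is positive semidefinite, and $\mu$ is a measure on $\R^d\setminus\{0\}$ with $\int\min(1,\|z\|^2)\,\mu(dz)<\infty$. Their predictable products form the minimal complete class for $\Hh^\infty$.
\end{proposition}

The proof is in Appendix~\ref{app:subg}. All mixtures of the usual factors $\exp(z\cdot x-\|z\|^2/2)$ have the form \eqref{eq:LK}, but they are not a complete class. For instance, $\|x\|^2/d$ is maximal and vanishes at the origin, while every mixture is positive.

\paragraph{One-sided sub-Gaussian observations.}
Let $\X=\R$, and require $\E_P[\exp(rX)]\leq\exp(r^2/2)$ only for $r\geq0$. Here the mixtures
\begin{equation}\label{eq:mix}
e_\pi(x)=\int\exp(rx-r^2/2)\,\pi(dr)\,,
\end{equation}
with $\pi$ a probability measure on $[0,\infty)$, are complete in one step \citep[Section~4]{larsson2026}. Theorem~\ref{thm:mcc} shows that their predictable products are the minimal complete class for the conditional null. Details are in Appendix~\ref{app:subg}.

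\paragraph{Group invariance.}
Let a compact metrisable group act on $\X$ in a jointly Borel way, and let $\bar f(x)$ be the Haar average of $f$ over the orbit of $x$. A law $P$ is invariant exactly when $P(B)=\E_P[\overline{\one_B}]$ for all $B$ in a countable generating algebra, so the set $\Hh$ of invariant laws is Borel. Its e-variables are the non-negative Borel functions with $\bar f\leq1$; see also \citet[Section~5]{larsson2026}. We can apply Theorem~\ref{thm:main} and replace each factor $f$ by $f+1-\bar f$. Hence every e-process is majorised by a predictable product of functions whose orbit averages all equal one. No parametrisation is needed here.

\section{Counterexamples}\label{sec:counter}

We now show what fails without our assumptions. Throughout, $I=[0,1]$.

\paragraph{Uncountably many constraints.}
Theorem~\ref{thm:main} does not extend to all nulls generated by constraints, even if domination is only required almost surely.

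\begin{proposition}\label{prop:coan}
On $\X=I\times\{0,1\}$, there is a coanalytic hypothesis $\Hh$, defined by constraints $P(K)\leq1/2$ for a family of compact sets $K$, and an e-process $E$ for $\Hh^\infty$ with the following property. No process $M$ with $M_0\leq1$ is, under every $Q\in\Hh^\infty$, a supermartingale with $M\geq E$ almost surely. For another family of compact sets, the same holds even if $M$ is allowed to be universally measurable.
\end{proposition}
\begin{proof}
Let $A,B\subseteq I$ be disjoint and non-empty. Put
$$N=\X\setminus\big((B\times\{0\})\cup(A\times\{1\})\big)\,,$$
and let $\Hh$ consist of the laws with $P(K)\leq1/2$ for all compact $K\subseteq N$. By inner regularity, the same bound holds for Borel subsets of $N$. Let $F$ be the event that $X_1=(y,0)$ and $X_2=(y,1)$ for some $y\in I$.

Fix $Q\in\Hh^\infty$. Let $K_1$ be a Borel version of the conditional law of $X_2$, taking values in $\Hh$ on a Borel set $\Omega\subseteq\X$ of full measure. Let $W$ be the Borel set of points $(y,0)\in\Omega$ at which $K_1$ gives mass greater than $1/2$ to $(y,1)$. For such a point, $(y,1)\notin N$, so $y\in A$ and $(y,0)\in N$. Therefore $q=Q(X_1\in W)\leq1/2$, and $Q(F)\leq q+(1-q)/2\leq3/4$. It follows that $E_0=E_1=0$ and $E_t=\frac43\one_F$, for $t\geq2$, defines an e-process.

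Suppose that $M$ is as in the statement, and fix $y\in A$ and $y'\in B$. Consider the following law in $\Hh^\infty$. The first observation is uniform on $\{(y,0),(y',0)\}$. The second equals $(y,1)$ after $(y,0)$, and is uniform on $\{(y',0),(y',1)\}$ after $(y',0)$. All later ones equal $(y',0)$. Under this law, the assumptions on $M$ give
$$M_1(y,0)\geq4/3\,,\qquad M_1(y',0)\geq2/3\,,\qquad M_1(y,0)+M_1(y',0)\leq2\,.$$
So $M_1(y',0)=2/3$. As $y$ and $y'$ were arbitrary, the set $\{u\in I:M_1(u,0)>1\}$ contains $A$ and is disjoint from $B$.

For the first claim, take coanalytic $A$ and $B$ that no Borel set separates (F6). Then $N$ is analytic, and $\Hh=\{P:P(N)\leq1/2\}$ is coanalytic by (F1). For the second, take $A$ not Lebesgue measurable and $B=I\setminus A$.
\end{proof}

\paragraph{A complete class that does not extend.}
Even when Theorem~\ref{thm:main} applies, the factors cannot always be taken from a given complete class. This already fails for the minimal one.

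\begin{proposition}\label{prop:nomcc}
There is a hypothesis $\Hh$, defined by countably many continuous constraints on a compact metric space, whose maximal e-variables form a complete class, but whose predictable products of maximal e-variables do not. Moreover, $\Hh^\infty$ has no minimal complete class.
\end{proposition}
\begin{proof}
Let $\X=(I\times\{0,1\})\cup\{o\}$, with $o$ an isolated point. For $P\in\PR$, write $P_i=P(\,\cdot\times\{i\})$, and let
$$\Hh=\{P:P_0(I)=1/2\,,\ P_1\leq P_0\}\,.$$
The inequality can be tested on a countable dense set of non-negative continuous functions. The set $\Hh$ contains $\frac12(\delta_{(y,0)}+\delta_{(y,1)})$ and $\frac12(\delta_{(y,0)}+\delta_o)$ for all $y$. Every $P\in\Hh$ is a mixture of these laws, with mixing measures $2P_1$ and $2(P_0-P_1)$. So a Borel $f\geq0$ is an e-variable if and only if $f(y,0)+\max\{f(y,1),f(o)\}\leq2$ for all $y$. Raising the values of $f$ at the points $(y,1)$ and at $o$, we can achieve
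$$f(y,1)=2-f(y,0)\ \text{ for all }y\,,\qquad f(o)=2-\sup_yf(y,0)\,,$$
after which no value can be raised. These equations thus describe the maximal e-variables, which form a complete class and include the constant $1$.

Take a Borel set $B\subseteq I^2$ such that $Z=\{a:B_a\neq\emptyset\}$ is not Borel (F6). Define e-variables $f_a$ by
$$f_a(y,0)=2\,\one_B(a,y)\,,\qquad f_a(y,1)=2-f_a(y,0)\,,\qquad f_a(o)=0\,.$$
The only maximal e-variable above $f_a$ takes the value $2\,\one_{\{a\notin Z\}}$ at $o$. Let $E$ be the product of the strategy that plays $f_a$ at the history $x^1=(a,0)$, and $1$ at all other histories.

Suppose that $E^e\geq E$ for a strategy $e$. Then $e(\emptyset,\cdot)=1$, and so $e((a,0),\cdot)\geq f_a$ for all $a$. Since $a\mapsto e((a,0),o)$ is Borel and $Z$ is not, some factor $e((a,0),\cdot)$ is not maximal. This proves the first claim. Improving that factor, at that single history, gives a different product that majorises $E^e$. So no product above $E$ is a maximal e-process. By Theorem~\ref{thm:main}, every maximal e-process is a product, so none of them majorises $E$.
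\end{proof}

\paragraph{Universal measurability.}
\citet{clerico2026seq} suggests weakening the measurability required of the coefficients. This leads to the following statement.
\begin{quote}
(U) For every standard Borel $\X$, every non-empty Borel $\Hh\subseteq\PR$, and every complete Borel family $(e_\theta)_{\theta\in\Theta}$, each e-process for $\Hh^\infty$ is majorised by $E^\vartheta$ for some universally measurable $\vartheta$.
\end{quote}
Recall that a set is $\mathbf\Delta^1_2$ if both it and its complement are projections of coanalytic sets. The assertion that all $\mathbf\Delta^1_2$ subsets of $I$ are Lebesgue measurable is false in G\"odel's constructible universe \citep[Chapter~25]{jech2003}. It is true under Martin's axiom together with the negation of the continuum hypothesis \citep{martin1970}.

\begin{proposition}\label{prop:zfc}
Statement \textup{(U)} holds if and only if every $\mathbf\Delta^1_2$ subset of $I$ is Lebesgue measurable. In particular, if ZFC is consistent, it neither proves nor refutes \textup{(U)}.
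\end{proposition}
\begin{proof}
Assume that these sets are Lebesgue measurable. Every atomless probability measure on a standard Borel space is Borel isomorphic to Lebesgue measure on $I$ \citep[Theorem~17.41]{kechris1995}, so all $\mathbf\Delta^1_2$ sets are universally measurable. Given an e-process, take a dominating strategy $e$ from Theorem~\ref{thm:main}. The set $\{(h,\theta):e(h,x)\leq e_\theta(x)\text{ for all }x\}$ is coanalytic, with non-empty sections. By (F6) it has a selector $\vartheta$ with coanalytic graph. Preimages of Borel sets under $\vartheta$ are $\mathbf\Delta^1_2$, which proves (U).

Conversely, assume (U) and let $Z\subseteq I$ be $\mathbf\Delta^1_2$. Write $I\setminus Z$ and $Z$ as the projections of coanalytic sets $C_0\subseteq I\times[0,1/2)$ and $C_1\subseteq I\times[1/2,1]$. Then $C=C_0\cup C_1$ has non-empty sections. Choose a Borel $N\subseteq I^3$ such that $(a,y)\notin C$ exactly when $(a,y,z)\in N$ for some $z$.

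Let $\X=I\times\{0,1\}$, and let $\Hh$ consist of the laws with no atom in $I\times\{0\}$. This set is Borel, as the condition says that $P\otimes P$ vanishes on the diagonal of $I\times\{0\}$. Every uncountable Borel set carries an atomless law. Hence the e-variables are the non-negative Borel functions that exceed $1$ only on a countable subset of $I\times\{0\}$. For a sequence $\theta=(a_n,y_n)_{n\geq1}$ in $I^2$, define
$$e_\theta(z,0)=\begin{cases}\infty&\text{if }z=a_n\text{ for some }n\,;\\1&\text{otherwise,}\end{cases}$$
and
$$e_\theta(z,1)=\begin{cases}0&\text{if }(a_n,y_n,z)\in N\text{ for some }n\,;\\1&\text{otherwise.}\end{cases}$$
This is a Borel family. It is complete, because for any $(a_n)$ we can choose $(y_n)$ with $(a_n,y_n)\in C$ for all $n$.

Let $E$ be the product of the strategy that plays $1+\one_{\{(a,0)\}}$ at the history $x^1=(a,0)$, and $1$ at all other histories. Let $E^\vartheta\geq E$ be given by (U). For all $a$ outside a countable set we have $e_{\vartheta(\emptyset)}(a,0)=1$, and so $e_{\vartheta(a,0)}\geq1+\one_{\{(a,0)\}}$. For such $a$, write $\vartheta(a,0)=(a_n,y_n)_{n\geq1}$. Then all pairs $(a_n,y_n)$ lie in $C$, and $a_n=a$ for some $n$. Let $y(a)=y_n$ for the least such $n$. The function $y$ is Lebesgue measurable, and $a\in Z$ exactly when $y(a)\geq1/2$. So $Z$ is Lebesgue measurable.
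\end{proof}

\section{Discussion}

For a conditional hypothesis, domination by a test supermartingale is a consequence of measurability alone. It holds for all analytic one-step nulls, and fails for some coanalytic ones. When it holds in the form of Corollary~\ref{cor:gen}, the one-step e-variables determine the e-processes. For example, passing from an analytic null to its convex hull leaves the e-processes unchanged, as \citet{clerico2026seq} observed for finite sample spaces.

Prescribing the form of the factors is a separate problem, and here the topology of the parameter space matters. Theorems~\ref{thm:lift} and~\ref{thm:mcc} reduce it to a one-step question whenever a suitable parametrisation is available. For conditional sub-Gaussianity, any criterion that is monotone in the e-process, such as growth rate or rejection time, can be optimised over predictable choices of $(b,A,\mu)$ in \eqref{eq:LK} without loss.

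Our conditions are sufficient, and Section~\ref{sec:counter} shows that they cannot simply be dropped. We have not shown that they are necessary. Corollary~\ref{cor:exact} characterises the e-processes that are majorised by products, but we do not know an intrinsic description of the non-analytic nulls for which all e-processes are. Nor do we know one for the complete classes that extend to the sequential setting.

\appendix

\section{Tools from descriptive set theory}\label{app:dst}

All spaces below are standard Borel. Analytic sets are closed under countable unions, countable intersections, and Borel images and preimages. We use the following results without proof.

\begin{enumerate}
\item[(F1)] Upper semi-analytic functions are universally measurable. They are closed under countable suprema and, when non-negative, under countable sums. If $f:\A\times\X\to[0,\infty]$ is upper semi-analytic, so is $(a,P)\mapsto\E_P[f(a,\cdot)]$ \citep[Lemma~7.30 and Proposition~7.48]{bertsekas1978}.

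\item[(F2)] Let $G\subseteq\A\times\B$ be analytic with non-empty sections, and let $\varphi:\A\times\B\to\R$ be bounded and upper semi-analytic. Then $\varphi^*(a)=\sup_{b\in G_a}\varphi(a,b)$ is upper semi-analytic. For each $\varepsilon>0$ there is a universally measurable $L$ with $L(a)\in G_a$ and $\varphi(a,L(a))\geq\varphi^*(a)-\varepsilon$ for all $a$ \citep[Propositions~7.47 and~7.50]{bertsekas1978}.

\item[(F3)] \emph{First reflection theorem.} Let $\mathcal S$ be a collection of subsets of $\Z$. Suppose that $\{w:U_w\in\mathcal S\}$ is coanalytic for every space $\mathcal W$ and every analytic $U\subseteq\mathcal W\times\Z$. Then each analytic member of $\mathcal S$ is contained in a Borel member of $\mathcal S$ \citep[Theorem~35.10, applied to complements]{kechris1995}.

\item[(F4)] \emph{Novikov separation.} If a Borel set is covered by coanalytic sets $D_1,D_2,\dots$, it can be partitioned into Borel sets $B_n\subseteq D_n$ \citep[Theorem~28.5]{kechris1995}.

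\item[(F5)] \emph{Arsenin--Kunugui.} If $K$ is compact metrisable and $G\subseteq\A\times K$ is Borel with compact sections, then $\{a:G_a\neq\emptyset\}$ is Borel, and $G$ has a Borel selector on it \citep[Theorem~18.18]{kechris1995}.

\item[(F6)] There is a Borel subset of $[0,1]^2$ with non-Borel projection. There are two disjoint coanalytic subsets of $[0,1]$ that no Borel set separates. Every coanalytic set with non-empty sections has a selector with coanalytic graph (Kond\^o's theorem). See \citet[Theorem~14.2, Section~35.A, and Theorem~36.14]{kechris1995}.
\end{enumerate}

\section{Proofs of Lemmas~\ref{lem:env} and~\ref{lem:borel}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
For bounded upper semi-analytic $f:\X^*\to[0,\infty)$, let
$$Tf(h)=\sup_{P\in\Hh_h}\E_P[f(h,\cdot)]\,.$$
This is upper semi-analytic by (F1) and (F2). Define
$$V^0=0\,,\qquad V^{n+1}=\max\{\min(E,n+1),\,TV^n\}\,.$$
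By induction, each $V^n$ is upper semi-analytic, $0\leq V^n\leq n$, and $V^n\leq V^{n+1}$. So $V=\sup_nV^n$ is upper semi-analytic and majorises $E$. For $P\in\Hh_h$, monotone convergence gives
$$\E_P[V(h,\cdot)]=\sup_n\E_P[V^n(h,\cdot)]\leq\sup_nV^{n+1}(h)=V(h)\,.$$

It remains to show that $V^n(\emptyset)\leq1$ for each $n\geq1$. Fix $\varepsilon>0$. By (F2), there are universally measurable maps $L_t:\X^t\to\PR$, $t\geq0$, with $L_t(h)\in\Hh_h$ and
$$\E_{L_t(h)}[V^{n-t-1}(h,\cdot)]\geq TV^{n-t-1}(h)-\varepsilon\qquad\text{for }t<n\,.$$
We define laws $Q_t$ on $\X^t$ recursively, starting from $Q_0=\delta_\emptyset$. Given $Q_t$, choose a Borel $K_t$ that agrees with $L_t$ on a Borel set of full $Q_t$-measure, and let $Q_{t+1}=Q_t\otimes K_t$. The Ionescu-Tulcea theorem gives a law $Q$ with these marginals, and $Q\in\Hh^\infty$ by construction.

For $t\leq n$, let $Y_t:\X^t\to[0,n]$ be Borel and $Q_t$-almost surely equal to $V^{n-t}$, with $Y_n=0$. By Fubini's theorem and the choice of $L_t$, for $t<n$ we have
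$$Y_t\leq\max\{E_t,\,\E_Q[Y_{t+1}\mid X^t]+\varepsilon\}\qquad Q\text{-almost surely.}$$
The stopping time $\tau=\min\{t:Y_t\leq E_t\}$ is at most $n$. On $\{\tau>t\}$, the last display gives $Y_t\leq\E_Q[Y_{t+1}\mid X^t]+\varepsilon$. Summing over $t<n$,
$$V^n(\emptyset)=Y_0\leq\E_Q[Y_\tau]+n\varepsilon\leq\E_Q[E_\tau]+n\varepsilon\leq1+n\varepsilon\,.$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:borel}]
Let $\Z=\A\times\X\times(0,\infty)$. Let $\mathcal S$ be the collection of analytic sets $H\subseteq\Z$ such that
$$(P\otimes\Leb)(H_a)\leq g(a)\qquad\text{for all }(a,P)\in G\,.$$
We check the assumption of (F3). Let $U\subseteq\mathcal W\times\Z$ be analytic. Lebesgue measure on $(0,\infty)$ is a countable sum of probability measures. Two applications of (F1) therefore show that
$$m(w,a,P)=\int\!\!\int\one_U(w,a,x,r)\,dr\,P(dx)$$
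is upper semi-analytic. Now $U_w\notin\mathcal S$ if and only if there are $(a,P)\in G$ and a rational $q$ with $m(w,a,P)>q>g(a)$. The set of such $w$ is analytic, as required.

The set $H=\{(a,x,r)\in\Z:r<f(a,x)\}$ is analytic. It belongs to $\mathcal S$, since $(P\otimes\Leb)(H_a)=\E_P[f(a,\cdot)]$. By (F3), it is contained in a Borel set $\tilde H\in\mathcal S$. Put
$$\tilde f(a,x)=\Leb\{r:(a,x,r)\in\tilde H\}\,.$$
This function is Borel and majorises $f$. For $(a,P)\in G$, Fubini's theorem gives $\E_P[\tilde f(a,\cdot)]=(P\otimes\Leb)(\tilde H_a)\leq g(a)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:select}}\label{app:select}

Fix a compatible metric on $\Theta$. Each $R_a$ is closed. Indeed, if $\theta_n\in R_a$ and $\theta_n\to\theta$, then $f(a,\cdot)\leq\limsup_ne_{\theta_n}\leq e_\theta$ almost surely under each $P\in\N$.

We first show that, for every non-empty compact $K\subseteq\Theta$, the set
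$$D_K=\{a\in\A:R_a\cap K\neq\emptyset\}$$
is coanalytic. Let $\mathcal K$ be the countable family of closed balls of $K$ with positive rational radius and centre in a fixed countable dense subset of $K$. For $C\in\mathcal K$, put $\bar e_C(x)=\max_{\theta\in C}e_\theta(x)$. The set $\{\bar e_C\geq c\}$ is the projection of $\{(x,\theta)\in\X\times C:e_\theta(x)\geq c\}$, a Borel set with compact sections. So $\bar e_C$ is Borel by (F5). By (F1), the set
$$A_C=\{a\,:\,P\big(f(a,\cdot)>\bar e_C\big)>0\text{ for some }P\in\N\}$$
is then analytic. We claim that $a\notin D_K$ if and only if $K$ is covered by finitely many $C\in\mathcal K$ with $a\in A_C$.

If $a\in A_C$, then $R_a\cap C=\emptyset$, which gives one direction. For the other, let $a\notin D_K$ and $\theta\in K$. There is $P\in\N$ with $P(f(a,\cdot)>e_\theta)>0$. Choose $C_n\in\mathcal K$ that are neighbourhoods of $\theta$ in $K$, with diameters tending to zero. By upper semi-continuity, $\bar e_{C_n}\to e_\theta$ pointwise. Fatou's lemma gives $P(f(a,\cdot)>\bar e_{C_n})>0$ for large $n$. So every point of $K$ has a neighbourhood $C\in\mathcal K$ with $a\in A_C$, and compactness proves the claim. The complement of $D_K$ is therefore a countable union of finite intersections of analytic sets, hence analytic.

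We now construct the selector. Choose non-empty sets $K_s\subseteq\Theta$, indexed by finite sequences $s$ of positive integers, such that $K_\emptyset=\Theta$, $K_s=\bigcup_nK_{(s,n)}$, and each $K_{(s,n)}$ is compact with diameter at most $2^{-|s|}$. Here $|s|$ is the length of $s$, and repetitions are allowed. Let $B_\emptyset=\A$. Suppose that $B_s$ is Borel and that $R_a$ meets $K_s$ for all $a\in B_s$. Then the coanalytic sets $D_{K_{(s,n)}}$ cover $B_s$. By (F4), we can partition $B_s$ into Borel sets $B_{(s,n)}\subseteq D_{K_{(s,n)}}$, and continue recursively.

For each $a$ and $k\geq1$, there is a unique $s_k(a)$ of length $k$ with $a\in B_{s_k(a)}$. The compact sets $K_{s_k(a)}$ decrease to a single point $\vartheta(a)$. Each of them meets the closed set $R_a$, so $\vartheta(a)\in R_a$. Finally, fix points $\theta_s\in K_s$. Then $\vartheta$ is the pointwise limit of the Borel maps $a\mapsto\theta_{s_k(a)}$, so it is Borel.\qed

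\section{Details for the sub-Gaussian examples}\label{app:subg}

\begin{proof}[Proof of Proposition~\ref{prop:subg}]
We rescale the constraints so that they are indexed by a compact space. For $y\in\R$ and $0<r<\infty$, let
$$\kappa_r(y)=\frac{1+r^2}{r^2}\Big(\exp(ry-r^2/2)-1-\frac{ry}{1+r^2}\Big)\,,$$
and set $\kappa_0(y)=(y^2-1)/2$ and $\kappa_\infty(y)=-1$. These are the limits of $\kappa_r(y)$ as $r\to0$ and $r\to\infty$, uniformly for bounded $y$. So $\kappa$ is continuous on $[0,\infty]\times\R$. Moreover,
\begin{equation}\label{eq:lower}
\kappa_r(y)\geq-2-|y|\,.
\end{equation}
For $0<r\leq1$, the inequality $\exp(v)\geq1+v$ gives $\kappa_r(y)\geq ry-(1+r^2)/2$. For $r\geq1$, dropping the exponential gives $\kappa_r(y)\geq-2-y/r$. The endpoints follow by continuity.

Let $L=[0,\infty]\times\mathbb S^{d-1}$, and define $k_x\in C(L)$ by $k_x(r,u)=\kappa_r(u\cdot x)$. Put
$$\BB=\R^d\times C(L)\,,\qquad\Phi(x)=(x,k_x)\,,\qquad S=\{0\}\times\{g\in C(L):g\leq0\}\,.$$
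The map $\Phi$ is continuous. The function $k_0$ is negative on the compact set $L$. Hence $k_x-g\leq0$ for all small $(x,g)\in\BB$, and then $(x,g)=\Phi(x)-(0,k_x-g)\in\Phi(\X)-S$. This proves \eqref{eq:Q}.

Elements of $\BB^*$ are pairs $(b,\nu)$, with $\nu$ a finite signed measure on $L$. We have $\sigma(b,\nu)=0$ if $\nu\geq0$, and $\sigma(b,\nu)=\infty$ otherwise. The affine e-variables are thus the non-negative functions
$$e_{b,\nu}(x)=1+b\cdot x+\int k_x\,d\nu\,,\qquad\nu\geq0\,,$$
and they are continuous.

A law in $\G_{\Phi,S}$ has mean zero and $\E_P[\kappa_r(u\cdot X)]\leq0$ for all $(r,u)$, so it belongs to $\Hh$. Next, let $P\in\Hh$. Expanding the moment generating function at the origin gives $\E_P[X]=0$ and $\E_P[(u\cdot X)^2]\leq1$ for unit vectors $u$. So $\E_P[\kappa_r(u\cdot X)]\leq0$ for all $(r,u)\in L$. By \eqref{eq:lower}, we may exchange the integrals to get $\E_P[e_{b,\nu}]\leq1$. Hence Proposition~\ref{prop:evar} and Corollary~\ref{cor:affine} apply to $\Hh$, and it remains to find the maximal $e_{b,\nu}$.

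If $\nu$ charges $\{r=\infty\}$, removing that mass increases $e_{b,\nu}$, which is then not maximal. Otherwise, $e_{b,\nu}$ has mean exactly one under the standard Gaussian law $\gamma\in\Hh$, because $\E_\gamma[\kappa_r(u\cdot X)]=0$ for $r<\infty$. Any e-variable above it lies below some $e_{b',\nu'}$. The difference $e_{b',\nu'}-e_{b,\nu}$ is continuous and non-negative, with non-positive mean under $\gamma$, so it vanishes. Thus $e_{b,\nu}$ is maximal.

Finally, for $\nu$ not charging $\{r=\infty\}$, put $A=\frac12\int_{\{r=0\}}uu^\top\,d\nu$. Let $\mu$ be the image under $(r,u)\mapsto ru$ of the measure $(1+r^{-2})\,\nu$, restricted to $0<r<\infty$. Then $e_{b,\nu}$ equals \eqref{eq:LK}, and every pair $(A,\mu)$ in the statement arises in this way.
\end{proof}

\paragraph{The one-sided case.}
Let $\Hh$ be the one-sided null. By Fatou's lemma it suffices to impose the constraints for rational $r$, so $\Hh$ is Borel. Let $\Theta$ be the compact space of probability measures on $[0,\infty]$, and define $e_\pi$ by \eqref{eq:mix}, with the integrand equal to zero at $r=\infty$. These are e-variables, and they are continuous in $\pi$.

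For completeness, we derive the one-step result from Proposition~\ref{prop:evar}. Take $\BB=C([0,\infty])$, let $S$ be the cone of non-positive functions, and set
$$\Phi(x)(r)=(1+r^{-1})\big(\exp(rx-r^2/2)-1\big)\,,$$
with limiting values $x$ at $r=0$ and $-1$ at $r=\infty$. Since $\Phi(-1)$ is negative on $[0,\infty]$, condition \eqref{eq:Q} holds. Also, $\G_{\Phi,S}\subseteq\Hh$. So any e-variable $f$ satisfies $0\leq f(x)\leq1+\int\Phi(x)\,d\nu$ for some finite measure $\nu\geq0$. Letting $x\to-\infty$, monotone convergence gives $\nu(\{0\})=0$ and $\int(1+r^{-1})\,d\nu\leq1$. Complete $(1+r^{-1})\,\nu$ to a probability measure $\pi$ by adding mass at $r=0$. Then $f\leq e_\pi$.

Theorem~\ref{thm:mcc} now applies. If $\pi(\{\infty\})>0$, moving that mass to $r=0$ increases $e_\pi$. Otherwise, $e_\pi$ has mean one under the standard Gaussian law, and the continuity argument above shows that it is maximal.

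\end{document}
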